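# Sharp weight conditions for minimum distance estimators of the Pickands dependence function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum distance estimators of Bücher, Dette and Volgushev [*Ann. Statist.* **39** (2011) 1963–2006] integrate the logarithm of the empirical copula against a weight $w$. Their limit theorem assumes continuous partial derivatives and $\int_0^1|w(y)|y^{-\lambda}dy<\infty$ for some $\lambda>1$. We show that for extreme-value copulas in any dimension, and a suitable truncation level, it suffices that
$$\int_0^1|w(y)|\sqrt{\frac{(1-y)\log(e+\log(1/y))}{y}}\,dy<\infty ,$$
and that no weaker integrability condition suffices. For the weights $y^k$ and arbitrary positively orthant dependent copulas, the exact range is $k>-1/2$. No smoothness is needed for the uniform $\sqrt n$-rate or for weak convergence in $L^r$. Weak convergence in the supremum norm needs only first derivatives, and for bivariate extreme-value copulas other than the comonotone one these are also necessary. As by-products, we remove the second-order assumptions from the limit theorems for the rank-based Pickands and CFG estimators, and all smoothness assumptions from the limit theorems for a test of extreme-value dependence.

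## 1. Introduction

The dependence structure of a $d$-variate random vector with continuous margins is encoded in its copula $C$. For componentwise maxima, the relevant models are the extreme-value copulas. With $\Delta=\{t\in[0,1]^d:\sum_jt_j=1\}$ and $y^t=(y^{t_1},\dots,y^{t_d})$, these are the copulas satisfying
$$C(y^t)=y^{A(t)},\qquad y\in(0,1),\ t\in\Delta, \tag{1.1}$$
for some function $A$, the Pickands dependence function.

Several estimators of $A$ are available when the margins are unknown. Genest and Segers (2009) studied rank-based versions of the estimators of Pickands (1981) and of Capéraà, Fougères and Genest (1997) (CFG). Gudendorf and Segers (2012) extended them to higher dimensions, and Peng, Qian and Yang (2013) embedded them in a weighted family. All three papers assume second-order smoothness.

Bücher, Dette and Volgushev (2011), henceforth BDV, proposed integrating $\log\{\hat C_n(y^t)\vee n^{-\gamma}\}$ against a weight, where $\hat C_n$ is the empirical copula. Their main result (Theorems 3.1 and 3.2 there) gives weak convergence for bivariate, positively quadrant dependent copulas that satisfy the first-order condition of Segers (2012). The weight must have an envelope $\bar w$ that is bounded on every interval $[\varepsilon,1]$ and satisfies
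$$\int_0^1\bar w(y)y^{-\lambda}\,dy<\infty\quad\text{for some }\lambda>1,\qquad\text{with }\gamma\in(1/2,\lambda/2). \tag{1.2}$$
For the weights $y^k$ this means $k>0$. Their Theorem 3.4 adds the case $k=0$ for extreme-value copulas with twice continuously differentiable $A$. Berghaus, Bücher and Dette (2013) carried the method over to arbitrary dimension.

Two later results on the empirical copula process are closest to the present work.

- Bücher, Segers and Volgushev (2014) obtained hypi-convergence, and hence $L^r$-convergence, when the partial derivatives are continuous almost everywhere. Their result is unweighted and does not control the improper integrals arising here.
- Berghaus, Bücher and Volgushev (2017) proved weighted convergence, also for mixing sequences, under second-order conditions. Near the origin their weight is $(\min_ju_j)^\omega$ with $\omega<1/2$. At the center of $\Delta$ this equals $y^{\omega/d}$, so under independence it gives an integrable bound only for $k>-1/(2d)$.

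This paper has two aims, both for independent observations. The first is to determine which weights can be used. For extreme-value copulas the critical exponent in (1.2) turns out to be $1/2$, and we identify the exact boundary function, including an iterated logarithm. For general copulas the critical exponent is $1/2$ for monotone envelopes and $1$ for arbitrary ones. The second aim is to determine how much smoothness is needed. We obtain a limit law for every extreme-value copula and show that the limit has positive mean at a kink of $A$, except under perfect dependence.

The proofs rest on nonasymptotic bounds for $\hat C_n^{1/2}-C^{1/2}$. Normalizing by the square root of the probability is classical for ordinary empirical measures [see, e.g., Alexander (1987)]. The difficulty here lies in the ranks, whose effect we control by monotonicity rather than by a Taylor expansion.

Section 2 describes the target of estimation and the limiting field. Section 3 contains the main theorem and its converses, and Section 4 treats the test. Proofs are in Appendix A, and the inequalities they use are in Appendix B.

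## 2. Best approximation and the limiting field

Throughout, $d\ge2$ and $C\ge\Pi$, where $\Pi(u)=u_1\cdots u_d$. Thus $C(y^t)\ge y$. For $d=2$ we identify $t\in[0,1]$ with $(1-t,t)\in\Delta$.

Let $h\ge0$ be measurable, put $h^*(y)=h(y)\log^2y$, and assume $0<B_h=\int_0^1h^*(y)dy<\infty$. As in BDV, the distance
$$M_h(C,A)=\int_\Delta\int_0^1\{\log C(y^t)-A(t)\log y\}^2h(y)\,dy\,dt$$
is minimized by
$$A^*(t)=B_h^{-1}\int_0^1\frac{\log C(y^t)}{\log y}\,h^*(y)\,dy, \tag{2.1}$$
and $A^*=A$ under (1.1).

We call $C$ *left tail decreasing* (LTD) if $C(u)/u_j$ is nonincreasing in $u_j$ for every $j$. An extreme-value copula has the form $C(u)=\exp\{-\ell(-\log u_1,\dots,-\log u_d)\}$, where $\ell$ is convex, homogeneous of order one and equal to $1$ at the unit vectors $e_j$. Hence $\ell(x+se_j)\le\ell(x)+s$ for $s\ge 0$, and every extreme-value copula is LTD.

Let $\mathbb B_C$ be the continuous centered Gaussian field with covariance $C(u\wedge v)-C(u)C(v)$, and let $\mathbb B_j(v)=\mathbb B_C(1,\dots,v,\dots,1)$ be its $j$th margin. Call $u\in(0,1]^d$ *regular* if
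$$C'(u;a)=\lim_{s\downarrow0}s^{-1}\{C(u+sa)-C(u)\}$$
exists for all $a\in\mathbb R^d$ such that $a_j=0$ whenever $u_j=1$. At regular points define
$$\mathbb G_C(u)=\mathbb B_C(u)+C'\big(u;-\mathbb B_1(u_1),\dots,-\mathbb B_d(u_d)\big),\qquad \mathbb L_C(y,t)=\frac{\mathbb G_C(y^t)}{C(y^t)}. \tag{2.2}$$
Where $C$ is differentiable, $\mathbb G_C$ is the usual Gaussian limit of the empirical copula process.

Let $T_C$ be the set of $t\in\Delta$ for which $y^t$ is regular for almost every $y$. Copulas are Lipschitz, so the theorems of Rademacher and Fubini show that **$T_C$ has full measure for every copula**. Convex functions have directional derivatives, so **$T_C=\Delta$ for every extreme-value copula**. In that case
$$\mathbb L_C(y,t)=y^{-A(t)}\mathbb B_C(y^t)-\ell'(t;\zeta),\qquad \zeta_j=y^{-t_j}\mathbb B_j(y^{t_j}). \tag{2.3}$$

Call $u\in(0,1]^d$ *smooth* if, for every $j$ with $u_j<1$, the derivative $\partial_jC$ exists in a neighborhood of $u$ in $[0,1]^d$ and is continuous at $u$. For uniform convergence we will assume:
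$$\text{for every }t\in\Delta,\text{ the point }y^t\text{ is smooth for almost every }y. \tag{2.4}$$
This is implied by the condition of Segers (2012) used in BDV. An extreme-value copula satisfies (2.4) as soon as $\partial_j\ell(x)$ exists whenever $x_j>0$, because the right and left partial derivatives of $\ell$ are upper and lower semicontinuous, respectively. For $d=2$ this just says that $A$ is differentiable on $(0,1)$.

## 3. Minimum distance estimators

### 3.1. The estimators and weak convergence

Consider $n\ge2$ independent, identically distributed observations with continuous margins and copula $C$. Let $R_{ij}$ be the rank of the $i$th observation in the $j$th coordinate, and set
$$\hat C_n(u)=\frac1n\sum_{i=1}^nI\{R_{ij}\le(n+1)u_j\text{ for all }j\},\qquad\tilde C_n=\hat C_n\vee\varepsilon_n,$$
where $\varepsilon_n\in(0,1)$ and $\varepsilon_n\to0$. The estimator $\hat A_{n,h}$ is (2.1) with $\tilde C_n$ in place of $C$.

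For a measurable weight $w$ with $|w(y,t)|\le\bar w(y)$, put
$$\mathbb L_n(y,t)=\sqrt n\log\frac{\tilde C_n(y^t)}{C(y^t)},$$
$$\mathbb W_{n,w}(t)=\int_0^1\mathbb L_n(y,t)w(y,t)\,dy,\qquad\mathbb W_{C,w}(t)=\int_0^1\mathbb L_C(y,t)w(y,t)\,dy.$$
The conditions on $\bar w$ involve the functions
$$\psi(y)=\log(e+\log(1/y)),\qquad\rho(y)=\sqrt{(1-y)\psi(y)/y},\qquad\rho_\lambda(y)=\sqrt{1-y}\;y^{-\lambda}.$$

**Theorem 3.1.** *Let $C\ge\Pi$, and assume one of the following conditions.*

- **(W1)** *$\varepsilon_n=n^{-\gamma}$, and $\int_0^1\bar w\rho_\lambda\,dy<\infty$ for some $\lambda>1/2$ with $\gamma\lambda\ge1/2$. If $\lambda<1$, then in addition $C$ is LTD or $\int_0^{1/2}\bar w^p\,dy<\infty$ for some $p>2$.*
- **(W2)** *$C$ is LTD, $\varepsilon_n=\psi(1/n)/n$, and $\int_0^1\bar w\rho\,dy<\infty$.*

*Then, almost surely, the integral $\mathbb W_{C,w}(t)$ converges absolutely for all $t\in T_C$, and the following assertions hold.*

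1. *$\sup_{t\in\Delta}|\mathbb W_{n,w}(t)|=O_{\mathbb P}(1)$.*
2. *The finite-dimensional distributions of $\mathbb W_{n,w}$ on $T_C$ converge to those of $\mathbb W_{C,w}$. Moreover, $\mathbb W_{n,w}\rightsquigarrow\mathbb W_{C,w}$ in $L^r(\Delta)$ for $1\le r<\infty$.*
3. *Under (2.4), $\mathbb W_{n,w}\rightsquigarrow\mathbb W_{C,w}$ in $\ell^\infty(\Delta)$, and the limit is a tight centered Gaussian process.*

*Under (W2) there is also a constant $K$, depending only on $d$, such that for all $n\ge2$*
$$\mathbb E\sup_{t\in\Delta}\mathbb W_{n,w}(t)^2\le K\Big(\int_0^1\bar w\rho\,dy\Big)^2. \tag{3.1}$$

The choice $w=h^*(y)/(B_h\log y)$ gives the result for the estimators.

**Theorem 3.2.** *Let $C\ge\Pi$, and let $\bar w=h^*(y)/|\log y|$ satisfy (W1) or (W2). Then assertions 1–3 hold for $\mathbb A_{n,h}=\sqrt n(\hat A_{n,h}-A^*)$, with limit*
$$\mathbb A_{C,h}(t)=B_h^{-1}\int_0^1\frac{\mathbb G_C(y^t)}{C(y^t)}\,\frac{h^*(y)}{\log y}\,dy.$$

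**Remark 3.3.**
(a) Condition (1.2) implies (W1), so Theorems 3.1 and 3.2 of BDV are special cases of assertion 3. There is no longer an upper bound on $\gamma$, and the weight may grow like $(1-y)^{-\beta}$, $\beta<3/2$, as $y\to1$.

(b) The additional requirement in (W1) is automatic if $\bar w$ is finite and monotone on $(0,1/2]$, since then $\bar w(y)=O(y^{\lambda-1})$ on that interval.

(c) The bound (3.1) holds uniformly over all extreme-value copulas.

### 3.2. Power weight functions

For $k>-1$ let $h_k(y)=-y^k/\log y$, so that
$$\hat A_{n,h_k}(t)=-(k+1)^2\int_0^1\log\tilde C_n(y^t)\,y^k\,dy.$$
This is the family recommended in BDV. The next theorem determines exactly which pairs $(k,\gamma)$ can be used.

**Theorem 3.4.**

1. *If $k>-1/2$ and $\varepsilon_n=n^{-\gamma}$ with $\gamma>1/(2k+2)$, then the conclusions of Theorem 3.2 hold for $h_k$ and every $C\ge\Pi$.*
2. *If $k>-1/2$, $\varepsilon_n=n^{-\gamma}$ with $0<\gamma\le1/(2k+2)$, and $C=\Pi$, then $\mathbb A_{n,h_k}+n^{1/2-\gamma(k+1)}\rightsquigarrow\mathbb A_{\Pi,h_k}$ in $\ell^\infty(\Delta)$.*
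3. *If $k\le-1/2$, $d=2$ and $C=\Pi$, then $|\mathbb A_{n,h_k}(1/2)-c_n|\to\infty$ in probability, for every sequence $\varepsilon_n\to0$ and all constants $c_n$.*

The case $k=0$ of part 1 contains Theorem 3.4 of BDV. It needs neither second derivatives nor the extreme-value property.

### 3.3. Optimality of the integrability conditions

Let $d=2$ and fix any sequence $\varepsilon_n\to0$. Call a continuous function $q:(0,1)\to(0,\infty)$ *admissible for $C$* if $\sup_t|\mathbb W_{n,w}(t)|=O_{\mathbb P}(1)$ for every weight $w=w(y)\ge0$ satisfying
$$\int_0^1w(y)q(y)\,dy<\infty\quad\text{and}\quad\int_0^1w(y)|\log y|\,dy<\infty.$$
The second condition only says that $B_h<\infty$, so that the estimator is defined.

**Theorem 3.5.**

1. *If $q$ is admissible for $\Pi$ and for one Gumbel copula with parameter in $(1,\infty)$, then $\inf_{0<y<1}q(y)/\rho(y)>0$.*
2. *There is a copula $C\ge\Pi$ for which every admissible $q$ satisfies $\liminf_{y\to0}yq(y)>0$.*

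Thus, for $\varepsilon_n=\psi(1/n)/n$, a function $q$ is admissible for all extreme-value copulas **if and only if** $q\ge c\rho$ for some $c>0$. No other truncation level does better, and neither does a restriction to smooth copulas. This concerns integrability conditions; we do not claim that (W2) is necessary for each individual weight.

Part 2 shows that the additional requirement in (W1) cannot be dropped for any $\lambda<1$. All counterexamples extend to $d>2$ by adding independent coordinates and restricting $t$ to an edge of $\Delta$.

### 3.4. Dependence functions with kinks

The dependence functions of the Marshall–Olkin and max-linear models are not differentiable. Theorem 3.2 still gives their finite-dimensional limits, and these are biased at the kinks. Write $A'_\pm$ for the one-sided derivatives of $A$.

**Theorem 3.6.** *In the setting of Theorem 3.2, let $C$ be a bivariate extreme-value copula other than $u\wedge v$. For $t\in(0,1)$,*
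$$\mathbb E\,\mathbb A_{C,h}(t)=\frac{A'_+(t)-A'_-(t)}{\sqrt{2\pi}\,B_h}\int_0^1\varsigma(y,t)\,\frac{h^*(y)}{|\log y|}\,dy, \tag{3.2}$$
*where*
$$\varsigma^2(y,t)=(1-t)^2(y^{-t}-1)+t^2(y^{t-1}-1)-2t(1-t)(y^{A(t)-1}-1)>0.$$
*The process $\mathbb A_{n,h}$ converges weakly in $\ell^\infty[0,1]$ if and only if $A$ is differentiable on $(0,1)$.*

### 3.5. Pickands and CFG estimators

Let $\mathbb C_n=\sqrt n(\hat C_n-C)$. Under (1.1), the rank-based Pickands and CFG estimators satisfy [Gudendorf and Segers (2012), Lemma 1]
$$\sqrt n\Big(\frac1{\hat A^P_n(t)}-\frac1{A(t)}\Big)=\int_0^1\frac{\mathbb C_n(y^t)}{y}\,dy,\qquad\sqrt n\log\frac{\hat A_n^{\rm CFG}(t)}{A(t)}=\int_0^1\frac{\mathbb C_n(y^t)}{y\log y}\,dy. \tag{3.3}$$

**Theorem 3.7.** *For every extreme-value copula, assertions 1–3 of Theorem 3.1 hold for $\sqrt n(\hat A_n^P-A)$ and $\sqrt n(\hat A_n^{\rm CFG}-A)$, with respective limits*
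$$-A^2(t)\int_0^1\frac{\mathbb G_C(y^t)}{y}\,dy\qquad\text{and}\qquad A(t)\int_0^1\frac{\mathbb G_C(y^t)}{y\log y}\,dy.$$

In particular, Theorem 1 of Gudendorf and Segers (2012) remains true without their second-order assumption (C2).

## 4. Testing for extreme-value dependence

For $h>0$, the distance $M_h(C,A^*)$ vanishes exactly when (1.1) holds, and BDV based a test on $M_h(\tilde C_n,\hat A_{n,h})$. Their limit theorem under the null hypothesis assumes continuous partial derivatives. For $h_k$, its integrability condition forces $k>1$, whereas their simulations use $k=0.4$.

Let $\mathcal H=L^2((0,1)\times\Delta,\,h(y)\,dy\,dt)$. Let $\mathcal P$ be the projection onto the orthogonal complement of $\{a(t)\log y:a\in L^2(\Delta)\}$, and put $f_C(y,t)=\log C(y^t)-A^*(t)\log y$. Then
$$M_h(C,A^*)=\|f_C\|_{\mathcal H}^2,\qquad M_h(\tilde C_n,\hat A_{n,h})=\|f_C+n^{-1/2}\mathcal P\mathbb L_n\|_{\mathcal H}^2. \tag{4.1}$$

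**Theorem 4.1.** *Let $h=h_k$ with $k>0$, and let $\varepsilon_n=n^{-\gamma}$ with $\gamma>1/(k+1)$. For every copula $C\ge\Pi$, we have $\mathbb L_n\rightsquigarrow\mathbb L_C$ in $\mathcal H$, and the limit is a centered Gaussian element of $\mathcal H$. Consequently,*
$$\sqrt n\{M_h(\tilde C_n,\hat A_{n,h})-M_h(C,A^*)\}\rightsquigarrow2\langle f_C,\mathbb L_C\rangle_{\mathcal H}.$$
*If $C$ is an extreme-value copula, then $nM_h(\tilde C_n,\hat A_{n,h})\rightsquigarrow\|\mathcal P\mathbb L_C\|_{\mathcal H}^2$.*

This gives the limit distribution on the entire null hypothesis. We do not study its bootstrap approximation.

## Appendix A: Proofs

Let $U_1,\dots,U_n\sim C$ be the observations transformed to uniform margins. Let $G_n$ be their empirical distribution function, with margins $G_{nj}$, and put $\alpha_n=\sqrt n(G_n-C)$.

Let $Q_{nj}(v)$ be the order statistic of index $\lfloor(n+1)v\rfloor$ in coordinate $j$, where the indices $0$ and $n+1$ give the values $0$ and $1$. With $Q_n(u)=(Q_{nj}(u_j))_{j\le d}$, we have almost surely
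$$\hat C_n(u)=G_n(Q_n(u))\le2\min_ju_j,\qquad|G_{nj}(Q_{nj}(v))-v|\le1/n. \tag{A.1}$$
Put
$$\phi_n(y)=\sqrt n\log^+(\varepsilon_n/y),\qquad\mathbb L_n^\circ=(|\mathbb L_n|-\phi_n)_+.$$
Since $C(y^t)\ge y$,
$$\mathbb L_n^\circ(y,t)\le\sqrt n\,|\log\hat C_n(y^t)-\log C(y^t)|. \tag{A.2}$$
If $\varepsilon_n=n^{-\gamma}$, $\lambda>1/2$ and $\gamma\lambda\ge1/2$, the inequality $\log^+x\le x^\lambda/\lambda$ gives
$$\phi_n(y)\le2y^{-\lambda}. \tag{A.3}$$

### Proof of Theorem 3.1

As in BDV, we treat the ends of the integration interval separately.

*Step 1: the ends.* For $\eta<1/2$ let $I_\eta=(0,\eta)\cup(1-\eta,1)$ and
$$R_n(\eta)=\sup_{t\in\Delta}\int_{I_\eta}|\mathbb L_n(y,t)|\bar w(y)\,dy.$$
We claim that
$$\lim_{\eta\to0}\sup_n\mathbb P(R_n(\eta)>\delta)=0\qquad\text{for all }\delta>0. \tag{A.4}$$
If $C$ is LTD, this follows from Lemma B.3 and Markov's inequality. The same lemma and Minkowski's inequality give (3.1).

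For general $C$ under (W1), Lemma B.3 handles the interval $(1-\eta,1)$, and (A.3) handles $\phi_n$ on $(0,\eta)$. It remains to bound $\int_0^\eta\mathbb L_n^\circ\bar w\,dy$ on the event of Lemma B.4, whose probability can be made arbitrarily close to one, uniformly in $n$.

If $\lambda\ge1$, the integral is at most $K\int_0^\eta\bar w(y)y^{-1}dy$, which tends to $0$. If $\bar w\in L^p(0,1/2)$ with $p>2$, let $p'<2$ be the conjugate exponent. Hölder's inequality on dyadic intervals gives
$$\sup_t\int_0^{1/2}(\mathbb L_n^\circ)^{p'}dy\le\sum_{m\ge2}(Km^5)^{p'/2}\,2^{-m(1-p'/2)}<\infty.$$
The integral is therefore at most a constant times $(\int_0^\eta\bar w^p\,dy)^{1/p}$. This proves (A.4).

*Step 2: the interior.* This step uses only $C\ge\Pi$ and $\varepsilon_n\to0$. By Donsker's theorem and the almost sure representation theorem [van der Vaart and Wellner (1996), Theorem 1.10.4], we may assume $\|\alpha_n-\mathbb B_C\|_\infty\to0$ almost surely. We argue pathwise.

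By (A.1), $\beta_{nj}(v)=\sqrt n(Q_{nj}(v)-v)$ converges uniformly to $-\mathbb B_j(v)$. With $\beta_n(u)=(\beta_{nj}(u_j))_{j\le d}$, we have the standard decomposition
$$\mathbb C_n(u)=\alpha_n(Q_n(u))+\sqrt n\{C(u+\beta_n(u)/\sqrt n)-C(u)\}.$$
Since $C$ is Lipschitz, $\mathbb C_n$ is uniformly bounded, and $\mathbb C_n(u)\to\mathbb G_C(u)$ at every regular point.

Now let $u$ be smooth. Suppose $u_n\to u$, $s_n\downarrow0$ and $a_n\to a$, where $a_j=0$ whenever $u_j=1$. Provided the arguments lie in $[0,1]^d$,
$$s_n^{-1}\{C(u_n+s_na_n)-C(u_n)\}\to\sum_{j:\,u_j<1}\partial_jC(u)a_j.$$
This follows from the mean value theorem in the coordinates with $u_j<1$ and the Lipschitz property in the others. Hence $u$ is regular, $\mathbb G_C(u)$ is linear in $\mathbb B_C$, and $\mathbb C_n(u_n)\to\mathbb G_C(u)$. If the $u_n$ are regular, then also $\mathbb G_C(u_n)\to\mathbb G_C(u)$.

On $[\eta,1)\times\Delta$ we have $C(y^t)\ge\eta$. So there $\mathbb L_n(y,t)-\mathbb C_n(y^t)/C(y^t)\to0$ uniformly, and $\mathbb L_n$ is uniformly bounded. In particular, $\mathbb L_n(y,t)\to\mathbb L_C(y,t)$ whenever $y^t$ is regular.

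*Step 3: conclusion.* Let $R(\eta)=\sup_{t\in T_C}\int_{I_\eta}|\mathbb L_C|\bar w\,dy$. Fatou's lemma gives $R(\eta)\le\liminf_nR_n(\eta)$. By (A.4) and monotonicity in $\eta$, it follows that $R(\eta)\to0$ almost surely. This proves the absolute convergence of $\mathbb W_{C,w}$.

For $t\in T_C$,
$$|\mathbb W_{n,w}(t)-\mathbb W_{C,w}(t)|\le V_{n,\eta}(t)+R_n(\eta)+R(\eta),\qquad V_{n,\eta}(t)=\int_\eta^{1-\eta}|\mathbb L_n-\mathbb L_C|\,\bar w\,dy.$$
By dominated convergence, $V_{n,\eta}\to0$ pointwise on $T_C$ and in $L^r(\Delta)$. This proves assertion 2. Assertion 1 follows from (A.4) and the boundedness in Step 2.

Assume (2.4) and let $t_n\to t$. For almost every $y$, the points $y^t,y^{t_1},y^{t_2},\dots$ associated with this sequence are all smooth. Step 2 then gives $V_{n,\eta}(t_n)\to0$, and the same holds along subsequences. Since $\Delta$ is compact, $\sup_tV_{n,\eta}(t)\to0$.

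Finally, $\int_\eta^{1-\eta}\mathbb L_Cw\,dy$ is the image of $\mathbb B_C$ under a bounded linear map into $\ell^\infty(\Delta)$. Its almost sure uniform limit $\mathbb W_{C,w}$ is therefore tight, centered and Gaussian. This proves assertion 3. ∎

### Proof of Theorem 3.4

*Part 1.* Choose $\lambda\in(1/2,k+1)$ with $\gamma\lambda\ge1/2$. Since $y^k\in L^p(0,1)$ for some $p>2$, condition (W1) holds.

*Part 2.* Here $\varepsilon_n\ge1/n$. The map $x\mapsto x\vee\log\varepsilon_n$ is a contraction, so
$$|\mathbb L_n-\phi_n|=\sqrt n\,\Big|\log\frac{\hat C_n(y^t)\vee\varepsilon_n}{y\vee\varepsilon_n}\Big|\le\sqrt n\,\Big|\log\frac{\hat C_n(y^t)\vee n^{-1}}{y}\Big|.$$
The right side is $|\mathbb L_n|$ for $\gamma=1$, for which (A.4) holds. Hence the preceding proof applies to $\mathbb L_n-\phi_n$. It remains to note that $(k+1)^2\int_0^1\phi_n(y)y^kdy=\sqrt n\,\varepsilon_n^{k+1}$.

*Part 3.* It suffices to consider $S_n=\int_0^1\mathbb L_n(y,1/2)y^kdy$. For $\eta\ge0$ put
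$$f_\eta(u,v)=\int_\eta^1(I\{u\le\sqrt y\}-\sqrt y)(I\{v\le\sqrt y\}-\sqrt y)\,y^{k-1}dy.$$
Fix $\eta\in(0,1/16)$. By Step 2, the part of $S_n$ over $(\eta,1)$ equals $n^{-1/2}\sum_if_\eta(U_i)+o_{\mathbb P}(1)$.

Let $E=(2\sqrt\eta,1]^2$, and let $\mathcal F_n$ be generated by the indices and positions of the observations outside $E$. With probability tending to one, $Q_{nj}(\sqrt\eta)\le2\sqrt\eta$ for $j=1,2$. This event belongs to $\mathcal F_n$, and on it the part of $S_n$ over $(0,\eta)$ is determined by $\mathcal F_n$. On $E$, the function $f_0$ is bounded and $f_0-f_\eta$ is constant. Therefore
$$S_n=Y_n+n^{-1/2}\sum_{i:\,U_i\in E}f_0(U_i)+o_{\mathbb P}(1)$$
with $\mathcal F_n$-measurable $Y_n$.

Given $\mathcal F_n$, the observations in $E$ are independent and uniform on $E$. Their proportion tends to a limit exceeding $1/4$. With $\sigma_\eta^2=\operatorname{Var}(f_0(U_1)\mid U_1\in E)$, the central limit theorem gives
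$$\limsup_n\mathbb P(|S_n-c_n|\le x)\le2(x+1)/\sigma_\eta\qquad(x>0).$$

We have $2\sigma_\eta^2\ge\int_E\int_E\{f_0(a)-f_0(b)\}^2da\,db$. Thus $\sigma_\eta\to\infty$ as $\eta\to0$, provided $f_0\notin L^2$.

To see this, let $v/2\le u\le v\le1/4$. The range $\sqrt y\in[v,2v]$ contributes at least $cv^{2k}$ to $f_0(u,v)$. The integrand is negative only for $\sqrt y\in[u,v)$, and that range contributes $O(v^{2k+1})$. Hence $\int f_0^2\ge c'\int_0^{v_0}v^{4k+1}dv$ for some $c',v_0>0$, which is infinite for $k\le-1/2$. ∎

### Proof of Theorem 3.5

Let $q$ be admissible for $C$. Put $\tilde q=q+|\log y|$ and $X=L^1(\tilde q\,dy)$.

For fixed $n$ we have $|\mathbb L_n|\le K_n|\log y|$, because $\hat C_n(y^t)=1$ for $y\ge n/(n+1)$. So $w\mapsto\|\mathbb W_{n,w}\|_\infty$ is a continuous seminorm on $X$. The sets
$$\{w\in X:\ \sup_n\mathbb P(\|\mathbb W_{n,w}\|_\infty>N)\le1/8\},\qquad N\in\mathbb N,$$
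are closed by Fatou's lemma. They cover $X$, by admissibility applied to $w^+$ and $w^-$. By Baire's theorem, one of them contains a ball. Taking differences, we obtain $K$ such that
$$\mathbb P(\|\mathbb W_{n,w}\|_\infty>K\|w\|_X)\le1/4\qquad\text{for all }n\text{ and }w\in X.$$

Fix $y$ and a finite set $T\subset(0,1)$ such that $C$ is continuously differentiable near $(y^{1-t},y^t)$ for each $t\in T$. Take for $w$ the uniform density on $[y-\delta,y+\delta]$. Letting $n\to\infty$ (Step 2) and then $\delta\to0$ gives
$$\mathbb P\Big(\max_{t\in T}|\mathbb L_C(y,t)|>K\tilde q(y)\Big)\le1/4. \tag{A.5}$$

*Part 1, small $y$.* Take $C=\Pi$ and $x=\log(1/y)$. For $s\le t$, the process $Z(t)=\sqrt y\,\mathbb L_\Pi(y,t)$ has covariance
$$y^{t-s}(1-y^s)(1-y^{1-t}).$$
Let $T=\{1/4+i/x:0\le i\le\lfloor x/2\rfloor\}$. On $T$, the variances are at most $1$ and tend uniformly to $1$ as $y\to0$, while covariances at distinct points are at most $1/e$. So for small $y$, distinct points of $T$ satisfy $\mathbb E(Z(s)-Z(t))^2\ge1$.

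Sudakov's inequality gives $\mathbb E\max_TZ\ge c\sqrt{\log x}$, and the variance of $\max_TZ$ is at most $1$ [see Boucheron, Lugosi and Massart (2013) for both facts]. By (A.5), $\tilde q(y)\ge c\rho(y)$ for small $y$.

*Part 1, $y$ near $1$.* Take the Gumbel copula and $T=\{1/2\}$. Put $u=\sqrt y$, $a=A(1/2)\in(1/2,1)$ and $p=\partial_1C(u,u)=au^{2a-1}$. Then $\mathbb G_C(u,u)$ is centered normal, with the same variance as
$$I\{U\le u,V\le u\}-pI\{U\le u\}-pI\{V\le u\},\qquad(U,V)\sim C.$$
This variable equals $1-2p$ on an event of probability $u^{2a}$, and $-p$ on an event of probability $2(u-u^{2a})$. Its variance is therefore at least $2(1-a)^2u^{2a}(u-u^{2a})$, which exceeds $c(1-y)$ near $1$. By (A.5), $\tilde q\ge c\rho$ near $1$.

Since $|\log y|=o(\rho(y))$ at both endpoints, and $q$ is continuous and positive, part 1 follows.

*Part 2.* Let
$$C(u,v)=\tfrac12(u\wedge v)+\tfrac12(u+v-\tfrac12)_+\quad\text{on }[0,\tfrac12]^2,\qquad C(u,v)=u\wedge v\quad\text{elsewhere}.$$
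This is the average of $u\wedge v$ and an ordinal sum, hence a copula, and $C\ge\Pi$.

For small $v$, put $u=(1-v)/2$ and $y=uv$. Near this point $C(u,v)=v+u/2-1/4$, so
$$C(u,v)=3v/4\le3y,\qquad\mathbb G_C(u,v)=\mathbb B_C(u,v)-\tfrac12\mathbb B_1(u)-\mathbb B_2(v).$$
The standard deviation of $\mathbb G_C(u,v)$ tends to $1/4$ as $v\to0$. Now (A.5) with $T=\{\log v/\log y\}$ gives $\tilde q(y)\ge c/y$ for all small $y$. ∎

### Proof of Theorem 3.6

With $\zeta$ as in (2.3), put $Z=(1-t)\zeta_2-t\zeta_1$. From $\ell(x_1,x_2)=(x_1+x_2)A(x_2/(x_1+x_2))$ we get
$$\ell'(t;\zeta)=A(t)(\zeta_1+\zeta_2)+A'_-(t)Z+\{A'_+(t)-A'_-(t)\}Z_+.$$
The variable $Z$ is centered normal with variance $\varsigma^2$, so $\mathbb EZ_+=\varsigma/\sqrt{2\pi}$. This gives (3.2). Fubini's theorem applies by Lemma B.3 and Fatou's lemma.

If $\varsigma=0$, then $I\{U\le y^{1-t}\}$ and $I\{V\le y^t\}$ have correlation one, so they coincide almost surely. This forces $t=1/2=A(1/2)$, and thus $C(u,v)=u\wedge v$, which is excluded.

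If $A$ is differentiable on $(0,1)$, then (2.4) holds and Theorem 3.2 gives weak convergence. Conversely, suppose $\mathbb A_{n,h}$ converges weakly in $\ell^\infty[0,1]$. Its paths are continuous by dominated convergence, so the limit has continuous paths. At the differentiability points of $A$, which are dense, the limit is centered normal. By continuity it is centered normal at every point. Now (3.2) gives $A'_+=A'_-$ on $(0,1)$. ∎

### Proof of Theorem 3.7

Let $H_n$ be as in Lemma B.2. By (A.1) and $\min_jy^{t_j}\le y^{1/d}$,
$$\sup_t|\mathbb C_n(y^t)|\le3y^{1/(2d)}H_n(y).$$
The expectation of the right side is at most $Ky^{1/(2d)}\sqrt{(1-y)\psi(y)}$. This is integrable against both $dy/y$ and $dy/(y|\log y|)$.

So (A.4) holds for these two weights with $\mathbb C_n(y^t)$ in place of $\mathbb L_n(y,t)$. Steps 2 and 3 then give assertions 1–3 for the integrals in (3.3). Since $1/d\le A\le1$, assertion 1 allows us to linearize the reciprocal and the logarithm uniformly in $t$. ∎

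### Proof of Theorem 4.1

Choose $\lambda\in(1/2,(k+1)/2)$ with $\gamma\lambda\ge1/2$. Then $\int_0^1\rho_\lambda^2h_k\,dy<\infty$.

We claim that (A.4) holds for $\sup_t\int_{I_\eta}\mathbb L_n^2h_k\,dy$. Near $1$, this follows from Lemma B.3. Near $0$, it follows from (A.3), Lemma B.4 and $\sum_mm^52^{-mk}<\infty$.

By Step 2, $\mathbb L_n\to\mathbb L_C$ almost everywhere, and boundedly on $[\eta,1-\eta]\times\Delta$. As in Step 3, we conclude that $\|\mathbb L_n-\mathbb L_C\|_{\mathcal H}\to0$ in probability in the coupling. The limit is centered Gaussian because $C$ is differentiable almost everywhere. The other claims follow from (4.1) and $\mathcal Pf_C=f_C$. ∎

## Appendix B: Auxiliary results

Unless stated otherwise, $K$ denotes constants depending only on $d$. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable, $P$ for the law of $U_1$, and $P_n$ for the empirical measure. For $r>0$ and $s\ge1$, put
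$$b(r,s)=\sqrt{rs/n}+s/n.$$

We use the inequality of Kiefer (1961): the empirical distribution function $F_N$ of $N$ independent observations from any distribution function $F$ on $\mathbb R^d$ satisfies
$$\mathbb P\big(\|F_N-F\|_\infty>\sqrt{s/N}\big)\le Ke^{-s}.$$
Part (a) of the first lemma is of a known type [Goix, Sabourin and Clémençon (2015)]. The conditioning argument is that of Lhaut, Sabourin and Segers (2022).

**Lemma B.1.** *Let $r>0$ and $s\ge1$. Each of the following holds with probability at least $1-Ke^{-s}$.*

(a) *For a given Borel set $E$ with $P(E)\le r$, $\ \sup_u|(P_n-P)([0,u]\cap E)|\le4b(r,s)$.*

(b) *$|Q_{nj}(v)-v|\le200\,b(r,s)$ for all $j$ and all $v\in[0,1]$ with $v\wedge(1-v)\le r$.*

*Proof.* Write $b=b(r,s)$.

(a) Let $N=nP_n(E)$. By Bernstein's inequality, $|N/n-P(E)|\le2b$ with probability at least $1-2e^{-s}$. On this event $N/n\le2r+3s/n$. Given $N$, the observations in $E$ form a sample from $P(\cdot\mid E)$. By Kiefer's inequality, outside a further event of probability $Ke^{-s}$, the supremum is at most $\sqrt{Ns}/n+2b\le4b$.

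(b) Let $r'=r+200b$. Then $r'\le400(r+s/n)$, so $b(r',s)\le21b$. Apply (a) to the sets $\{u_j\le r'\}$ and $\{u_j>1-r'\}$. This gives $|G_{nj}(x)-x|\le168b$ whenever $x\wedge(1-x)\le r'$.

Let $i=\lfloor(n+1)v\rfloor$, so that $|i/n-v|\le1/n\le b$. Then
$$G_{nj}(v-200b)<i/n\le G_{nj}(v+200b),$$
where each inequality is asserted when its argument lies in $[0,1]$. This proves the claim for $1\le i\le n$. The cases $i=0$ and $i=n+1$ are immediate. ∎

**Lemma B.2.** *Define*
$$D_n(y)=\sup_{u\in[y,1]^d}|\mathbb C_n(u)|,\qquad H_n(y)=\sqrt n\sup_{t\in\Delta}\big|\hat C_n(y^t)^{1/2}-C(y^t)^{1/2}\big|.$$

(a) *$\|D_n(y)\|_4\le K\sqrt{1-y}$ for $y\in[0,1)$.*

(b) *If $C$ is LTD or $y\ge1/2$, then $\|H_n(y)\|_4\le K\sqrt{(1-y)\,\psi(y\vee n^{-1})}$.*

*Proof.* (a) Put $r=1-y$. If $r\le1/(n+1)$, then $\hat C_n=1$ on $[y,1]^d$, and $D_n(y)\le d\sqrt n\,r\le d\sqrt r$.

Otherwise $b(r,s)\le3s\sqrt{r/n}$. Let $r'=r+200b(r,s)$. On the event of Lemma B.1(b), every $u\in[y,1]^d$ satisfies $|C(Q_n(u))-C(u)|\le Kb(r,s)$. Moreover, the complement of $[0,Q_n(u)]$ lies in $E=\{v:\max_jv_j>1-r'\}$, and $P(E)\le dr'$. Lemma B.1(a) therefore gives $|(G_n-C)(Q_n(u))|\le Kb(r,s)$. Thus $\mathbb P(D_n(y)>Ks\sqrt r)\le Ke^{-s}$ for all $s\ge1$, which proves (a).

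(b) For $y\ge1/2$, use $H_n(y)\le D_n(y)/\sqrt y$. Now let $C$ be LTD. We first show that for each $v\in(0,1]^d$ and $s\ge1$, with probability at least $1-Ke^{-s}$,
$$\sup_{v/2\le u\le v}\big|\hat C_n(u)^{1/2}-C(u)^{1/2}\big|\le K\sqrt{s/n}. \tag{B.1}$$

Put $c=C(v)$, and suppose first that $\theta=\sqrt{s/(nc)}\le1$. Since $v_j\ge c$, Lemma B.1(b) with $r=v_j$ gives $|Q_{nj}(u_j)/u_j-1|\le K\theta$ for $v/2\le u\le v$. By monotonicity and the LTD property,
$$(1-K\theta)_+^d\,C(u)\le C(Q_n(u))\le(1+K\theta)^d\,C(u).$$
Hence $|C(Q_n(u))-C(u)|\le K\theta c$.

All the points $Q_n(u)$ lie in the fixed box $E=[0,(1+K)v]\cap[0,1]^d$, and $P(E)\le(1+K)^dc$ by the LTD property. Lemma B.1(a) gives $|(G_n-C)(Q_n(u))|\le K\theta c$. So $|\hat C_n(u)-C(u)|\le K\sqrt{cs/n}$. Since $C(u)\ge2^{-d}c$, we obtain (B.1).

If $nc<s<n$, choose $v'\ge v$ with $C(v')=s/n$. The case just treated gives $\hat C_n(u)\le\hat C_n(v')\le Ks/n$, and also $C(u)\le s/n$. If $s\ge n$, then (B.1) is trivial.

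Let $z=y\vee n^{-1}$. The cube $[z,1]^d$ is covered by at most $(1+\log_2(1/z))^d\le Ke^{d\psi(z)}$ boxes $[v/2,v]$. A point $y^t$ outside this cube has a coordinate below $1/n$, so $\hat C_n$ and $C$ are both at most $2/n$ there. Hence
$$\mathbb P(H_n(y)>K\sqrt s)\le Ke^{d\psi(z)-s}\qquad(s\ge1).$$
Integrating this bound proves (b) for $y<1/2$. ∎

**Lemma B.3.** *Suppose that $C$ is LTD or $y\ge1/2$.*

(a) *If $\varepsilon_n=\psi(1/n)/n$, then $\|\sup_t|\mathbb L_n(y,t)|\|_2\le K\rho(y)$.*

(b) *If $\varepsilon_n=n^{-\gamma}$, $\lambda>1/2$ and $\gamma\lambda\ge1/2$, then $\|\sup_t|\mathbb L_n(y,t)|\|_2\le K_{d,\gamma,\lambda}\,\rho_\lambda(y)$.*

*Proof.* Write $a=\hat C_n(y^t)$, $c=C(y^t)\ge y$ and $H=H_n(y)$.

If $a\ge c/4$, then (A.2) gives $\mathbb L_n^\circ\le4H/\sqrt y$. If $a<c/4$, then $ny\le nc\le4H^2$, and
$$\mathbb L_n^\circ\le\sqrt n\log^+(c/\varepsilon_n)\le2H\Lambda/\sqrt y.$$
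In case (a) we may take $\Lambda=2H/\sqrt{\psi(1/n)}$, because $\log^+x\le\sqrt x$. In case (b) we may take $\Lambda=\gamma\log^+(4H^2/y)$, because $c\le1$ and $n\le4H^2/y$.

By Lemma B.2(b), $\|\Lambda\|_4\le K$ in case (a), and $\|\Lambda\|_4\le K\gamma\log(e/y)$ in case (b). The Cauchy–Schwarz inequality now bounds $\|\sup_t\mathbb L_n^\circ\|_2$ by $K\rho(y)$ and $K(1+\gamma)\rho(y)\log(e/y)$, respectively. The latter is at most a constant times $\rho_\lambda(y)$.

It remains to bound $\phi_n(y)$. This vanishes unless $y<\varepsilon_n$, and $\sup_{n\ge2}\varepsilon_n<1$. In case (a), for $y<\varepsilon_n$ we have $\phi_n(y)\le\sqrt{\psi(1/n)/y}$ and $\psi(1/n)\le K\psi(\varepsilon_n)\le K\psi(y)$. In case (b), use (A.3). ∎

For general copulas the bounds of Lemma B.3 fail near $y=0$, as the example in Theorem 3.5 shows. The last lemma recovers them, up to logarithms, on average over $y$.

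**Lemma B.4.** *Let $C\ge\Pi$ be arbitrary, $\varepsilon_n=n^{-\gamma}$ and $\delta>0$. There is $K'=K'(d,\gamma,\delta)$ such that for every $n$, with probability at least $1-\delta$, simultaneously for all $t\in\Delta$,*
$$\int_{2^{-m}}^{2^{1-m}}\mathbb L_n^\circ(y,t)^2\,dy\le K'm^5\quad(m=2,3,\dots),\qquad\mathbb L_n^\circ(y,t)\le K'/y\quad(y\le1/2).$$

*Proof.* Let $N\ge1$ be a constant to be chosen. For $m\ge2$ put $z=2^{-m}$, $s=Nm$ and $\tau=\sqrt{s/n}$.

Apply Lemma B.1(a) to the boxes $[0,v]$ with $v\in\{z,2z,\dots,1\}^d$, and Lemma B.1(b) to $r\in\{z,2z,\dots,1\}$. Outside an event of probability $K2^{md}e^{-Nm}$, we obtain for all $u\in[0,1]^d$ and all $j$
$$|G_n(u)-C(u)|\le Kb(C(u)+z,s),\qquad|Q_{nj}(u_j)-u_j|\le Kb(u_j(1-u_j)+z,s). \tag{B.2}$$
Using also Lemma B.2(a), choose $N=N(d,\delta)$ so that, with probability at least $1-\delta$, (B.2) holds for all $m$ and $D_n(0)\le N$. We work on this event. Let $c_0=c_0(d)\le1$ be a sufficiently small constant.

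*Case 1: $\tau m>c_0\sqrt z$.* Then $n\le Nm^3/(c_0^2z)$. For $y\in[z,2z]$,
$$|\mathbb L_n(y,t)|\le\sqrt n\,(\gamma\log n+m)\le K'm^{5/2}z^{-1/2}.$$
After enlarging $K'$, this implies both claims on $[z,2z]$.

*Case 2: $\tau m\le c_0\sqrt z$.* Fix $t$ and put $\sigma_j^2=z^{t_j}(1-z^{t_j})$. Relabel the coordinates so that $\sigma_1\ge\dots\ge\sigma_d$, and let $J$ be the number of indices with $\sigma_j^2\ge z$.

Let $y=e^{-x}\in[z,2z]$ and $u=y^t$. Since $2z\le\sqrt z$, we have $\sigma_j^2/2\le u_j(1-u_j)\le2\sigma_j^2$. So (B.2) gives
$$|Q_{nj}(u_j)-u_j|\le K\tau(\sigma_j\vee\sqrt z). \tag{B.3}$$
We pass from $u$ to $Q_n(u)$ one coordinate at a time. Let $u^{(j)}$ agree with $Q_n(u)$ in the first $j$ coordinates and with $u$ in the others, and put $\chi_j=C(u^{(j)})$.

For $i\le j\le J$, (B.3) yields
$$|Q_{ni}(u_i)/u_i-1|\le K(\tau/\sigma_j)(1-u_i)\le1/2.$$
Since $1-u_i\le t_ix\le t_im$, it follows that
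$$|\log Q_{ni}(u_i)-\log u_i|\le\theta_jt_i,\qquad\theta_j=K\tau m/\sigma_j\le1/2.$$
Thus $u^{(j-1)}$ and $u^{(j)}$ both lie between $e^{-(x+\theta_j)t}$ and $e^{-(x-\theta_j)t}$. Note that $x\ge\log2>\theta_j$.

The function $g(x)=-\log C(e^{-xt})$ is nondecreasing and satisfies $0\le g(x)\le x$. With $x_m=m\log2$, we get
$$\int_z^{2z}|\log\chi_j-\log\chi_{j-1}|\,\frac{dy}y\le\int_{x_{m-1}}^{x_m}\{g(x+\theta_j)-g(x-\theta_j)\}\,dx\le\int_{x_m-\theta_j}^{x_m+\theta_j}g(x)\,dx\le2\theta_jm.$$
On the other hand, $|\chi_j-\chi_{j-1}|\le K\tau\sigma_j$ by (B.3) and the Lipschitz property. Combine the two bounds through the inequality $(\sqrt a-\sqrt{a'})^2\le|a-a'|\,|\log a-\log a'|$. The factor $\sigma_j$ cancels, and
$$\int_z^{2z}\big(\sqrt{\chi_j}-\sqrt{\chi_{j-1}}\big)^2\,\frac{dy}y\le K\tau^2m^2,\qquad1\le j\le J. \tag{B.4}$$

Next, $\chi_J\ge\Pi(u^{(J)})\ge ye^{-1/2}\ge z/2$. By (B.3), the remaining coordinates contribute $|C(Q_n(u))-\chi_J|\le K\tau\sqrt z$. The first bound in (B.2) now gives $|\hat C_n(u)-\chi_J|\le K\tau\sqrt{\chi_J}$. Hence, for small $c_0$,
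$$\big|\hat C_n(u)^{1/2}-\chi_J^{1/2}\big|\le K\tau\qquad\text{and}\qquad\hat C_n(u)\ge z/4. \tag{B.5}$$

Since $\chi_0=C(y^t)\ge z$, the bounds (A.2), (B.4) and (B.5) give
$$\int_z^{2z}(\mathbb L_n^\circ)^2dy\le32n\int_z^{2z}\big\{\hat C_n(y^t)^{1/2}-C(y^t)^{1/2}\big\}^2\,\frac{dy}y\le Kn\tau^2m^2=KNm^3.$$
They also give $\mathbb L_n^\circ\le4D_n(0)/z\le8N/y$ on $[z,2z]$. No constant depends on $t$, so the proof is complete. ∎
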